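# Anomalous diffusion and localization in random walks with non-Markovian relocations to visited places

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a diffusing walker that relocates to previously visited positions, allowing heavy tails both in the runs between relocations and in the rests that follow them. We obtain (i) the exact Fourier-Laplace propagator for uniform memory and arbitrary durations, (ii) a necessary and sufficient condition for localization that makes no assumption on the tails, and (iii) the mean squared displacement and the limiting propagator for power-law and stretched-exponential memory. Long rests can localize the walker while its mean squared displacement diverges. Runs of infinite variance can produce a Lévy propagator out of Brownian motion.

## I. Introduction

The linear growth $\langle x^2(t)\rangle\sim t$ of the Brownian mean squared displacement (MSD) is easily lost when a walker can return to places it knows. Masó-Puigdellosas, Campos and Méndez [1] described such walkers by a two-state model in which runs alternate with relocations followed by rests. The model has three ingredients: the probability density function (pdf) $\varphi_1$ of the runs, the pdf $\varphi_2$ of the rests, and a memory function $\phi$ that selects the relocation point.

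For resets to the origin [2], the roles of $\varphi_1$ and $\varphi_2$ are well understood, since every reset erases the past. Power-law runs were studied in [3], and rests in [4,5].

Relocations to any visited place are harder to treat. Uniform memory gives a logarithmic MSD [6], and other memory functions give laws ranging from saturation to normal diffusion [7,8]. The five regimes collected in [1] all assume exponential runs and no rests, and more general durations are left open there. Mailler and Uribe Bravo [9] proved limit theorems for runs with a finite eighth moment. Boci and Mailler [10] extended them to steep memory, assuming at least four moments, and eight or more for stretched exponentials. Desmarais [11] treated a depth problem equivalent to uniform memory, also under moment conditions. General waiting times appear in [12], but there the memory counts jumps, so a long wait gives a site no extra weight. Other variants involve Lévy jumps [13], a space-dependent diffusivity [14], or an impurity that localizes the walker [15,16]. To our knowledge, neither runs of infinite variance nor rests of infinite mean have been solved for this model.

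In the following we treat both, for all five memory classes of [1]. We start from the random-clock representation of [9], which has a counterpart for trees built from segments [17], and extend it to include rests. We then find when the walker localizes, how its MSD grows, and what shape its propagator takes.

## II. General framework

The walker starts at $x=0$. In cycle $i=1,2,\dots$ it rests for a time $R_i$, diffuses with coefficient $D$ for a time $L_i$, and then relocates. All durations are independent, with pdfs $\varphi_2$ and $\varphi_1$ respectively, and $\varphi_2=\delta$ is allowed. Run $i$ starts at $\tau_i$ and ends at $T_i$, where

$$T_0=0,\qquad \tau_i=T_{i-1}+R_i,\qquad T_i=\tau_i+L_i .$$

At time $T_i$ the walker recalls a time $S_i\in[0,T_i]$ with pdf $\phi(s)/\Phi(T_i)$, where $\Phi(t)=\int_0^t\phi$, and jumps to $x(S_i)$. Starting with a run, as in [1], amounts to setting $R_1=0$. This changes Eq. (2.3) and the stationary values, but none of the growth laws.

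We write $\varphi_j^*$ for the survival functions, and $\hat\varphi_j$ and $\psi_j$ for the Laplace transforms of $\varphi_j$ and $\varphi_j^*$. The symbol $\langle X;B\rangle$ is the average of $X$ times the indicator of $B$, and $C$ is a constant that may change between lines. Throughout, $\lambda=Dk^2$.

### The operational time

Fix all the durations, and let $\chi_i$ be the characteristic function of the $i$th relocation point, with $\chi_0=1$. There are three possibilities for $S_i$.

- Given $S_i<T_{i-1}$, the time $S_i$ is distributed as $S_{i-1}$. The new point then has the law of the previous one.
- If $T_{i-1}\le S_i\le\tau_i$, the new point is the previous one.
- If $S_i=\tau_i+y$, it is the previous point plus an independent Brownian increment of duration $y$.

Hence $\chi_i/\chi_{i-1}$ is the average over $S_i$ of $e^{-\lambda\xi_i}$, where $\xi_i=(S_i-\tau_i)_+$. Let $\zeta(t)$ be the age of the current run, with $\zeta=0$ during rests. Averaging over the durations gives

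$$\rho(k,t)\equiv\langle e^{ikx(t)}\rangle=\langle e^{-\lambda A(t)}\rangle,\qquad A(t)=\zeta(t)+\sum_{T_i\le t}\xi_i . \tag{2.1}$$

Thus $x(t)$ is distributed as a Brownian motion at the independent time $A(t)$. Given the durations, the $\xi_i$ are independent, and in terms of $h=\phi/\Phi$,

$$P(\xi_i>y\mid\tau_i,L_i)=1-\exp\Big(-\int_{\tau_i+y}^{T_i}h\Big),\qquad 0\le y\le L_i. \tag{2.2}$$

### Exact propagator for uniform memory

For $\phi=1$ the recursion reads $T_i\chi_i=\chi_{i-1}\,[\,T_i-L_i+(1-e^{-\lambda L_i})/\lambda\,]$. Define

$$j(s)=\sum_{i\ge0}\langle e^{-sT_i}\chi_i\rangle,\qquad \Delta(s,\lambda)=-\hat\varphi_1'(s)-\frac{\hat\varphi_1(s)-\hat\varphi_1(s+\lambda)}{\lambda}.$$

Multiplying the recursion by $e^{-sT_i}$, averaging and summing over $i\ge 1$ gives

$$-j'=-(\hat\varphi_1\hat\varphi_2\,j)'-\hat\varphi_2\Delta\, j,\qquad j(\infty)=1 .$$

This is a first-order linear equation. Solving it and appending the unfinished cycle, we obtain for arbitrary $\varphi_1$ and $\varphi_2$

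$$\hat\rho(k,s)=\frac{\psi_2(s)+\hat\varphi_2(s)\psi_1(s+\lambda)}{1-\hat\varphi_1(s)\hat\varphi_2(s)}\,\exp\left[-\int_s^\infty\frac{\hat\varphi_2(r)\,\Delta(r,\lambda)}{1-\hat\varphi_1(r)\hat\varphi_2(r)}\,dr\right]. \tag{2.3}$$

The first factor is the propagator for resets to the origin, so the whole effect of memory lies in the exponential.

### Memory functions and tails

We take $\phi$ positive and continuous on $[0,\infty)$, and asymptotically proportional either to $t^{-a}$ with $a$ real, or to $e^{t^b}$ with $b>0$. **For power laws we set $b=0$.** The function $h$ is regularly varying:

$$h\simeq\frac{1-a}{t}\ \ (a<1),\qquad h\simeq\frac1{t\ln t}\ \ (a=1),\qquad h\simeq Ct^{-a}\ \ (a>1),\qquad h\simeq bt^{b-1}\ \ (b>0).$$

Here $\simeq$ means that the ratio tends to one. We put $\beta=\lim th(t)$, which is $(1-a)_+$ for power laws and $\infty$ for $b>0$.

In Secs. IV and V, but not in Sec. III, we also assume the following.

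- Either $\varphi_1^*(t)\simeq c_1t^{-\gamma}$ with $\gamma\in(0,1)\cup(1,2)$, or $\langle L^2\rangle<\infty$, in which case we set $\gamma=2$.
- Either $\varphi_2^*(t)\simeq c_2t^{-\gamma_2}$ with $0<\gamma_2<1$, or $\langle R\rangle<\infty$, in which case we set $\gamma_2=1$.

Let $\alpha=\min(\gamma,\gamma_2)$ and $\mu=\langle L+R\rangle$, so that $\alpha=1$ exactly when $\mu<\infty$. For $\alpha<1$ let $c=\lim t^\alpha P(L+R>t)$. The Abelian theorem for Laplace transforms gives, as $s\to0$,

$$-\psi_1'(s)\simeq(\gamma-1)Ks^{\gamma-2},\qquad K=\begin{cases}-c_1\Gamma(1-\gamma),&\gamma<2,\\ \langle L^2\rangle/2,&\gamma=2.\end{cases} \tag{2.4}$$

We use standard facts [18] about the renewal measure $U=\sum_iP(\tau_i\in\cdot)$, with $U(t)\equiv U([0,t])$. For any durations,

$$U((t-y,t])\le1+U(y),\qquad \lim_{t\to\infty}U((t-y,t])=0\ \text{ if }\mu=\infty . \tag{2.5}$$

Under the tail assumptions,

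$$U(t)\simeq ut^\alpha,\qquad u=\frac1\mu\ \ (\alpha=1),\qquad u=\frac1{c\,\Gamma(1-\alpha)\Gamma(1+\alpha)}\ \ (\alpha<1). \tag{2.6}$$

Suppose $F$ is asymptotic to a power or to $1/(s\ln s)$. By partial integration, $\int_1^tF\,dU$ and $\alpha u\int_1^tF(s)s^{\alpha-1}ds$ converge together, and they are asymptotically equal when they diverge.

## III. Spatial dispersal with long rests: localization

A long rest reinforces a known position without exploring a new one. To see when this stops the dispersal, take $a<1$ or $0<b<1$, so that $h(t)$ lies between two multiples of $t^{b-1}$ for $t\ge1$. The pdfs $\varphi_1$ and $\varphi_2$ are arbitrary. The outcome is decided by

$$I=\int_1^\infty\frac{\langle L;\,L\le t^{1-b}\rangle}{t^{1-b}\,\langle\min(L+R,t)\rangle}\,dt . \tag{3.1}$$

- **i) $I<\infty$.** The walker reaches a stationary state $\rho(k,\infty)=\langle e^{-\lambda A_\infty}\rangle$, where $A_\infty=\sum_i\xi_i$ is almost surely finite.
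- **ii) $I=\infty$.** The walker spreads: $|x(t)|\to\infty$ in probability.

To prove this, introduce the nonincreasing function $q(\tau)=\langle\min(1,L\tau^{b-1})\rangle$ and put

$$J=\int q\,dU=(1-b)\int_0^\infty U(\tau)\,\tau^{b-2}\langle L;L\le\tau^{1-b}\rangle\,d\tau .$$

Erickson's inequality [19] states that the renewal function $U_0(t)=\sum_{i\ge0}P(T_i\le t)$ lies between one and two times $t/\langle\min(L+R,t)\rangle$. Since $U\le U_0\le1+U$, the quantities $I$ and $J$ are finite together.

*Case i).* By (2.2), $P(\xi_i>0\mid\tau_i)\le Cq(\tau_i)$ for $\tau_i\ge1$. The Borel-Cantelli lemma then shows that only finitely many $\xi_i$ are nonzero.

It remains to remove $\zeta$. We have $\mu=\infty$, since otherwise $q(\tau)\ge1/(C\tau)$ at large $\tau$ would give $J=\infty$. We also have $\langle U(L)\rangle\le U(1)+J$, because $q(\tau)\ge P(L\ge\tau)$ for $\tau\ge1$. The probability of running at time $t$ is $\langle U((t-L,t])\rangle$. It tends to zero by (2.5) and dominated convergence, so $A(t)\to A_\infty$ in probability.

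*Case ii).* Let $N_t=\sum_{\tau_i\le t}q(\tau_i)$, whose mean $J_t$ diverges. For $j>i$, the increment $\tau_j-\tau_i$ is independent of $\tau_i$ and stochastically larger than $\tau_{j-i}$. Monotonicity of $q$ then gives $\langle N_t^2\rangle\le2J_t(1+J_t)$. By the Paley-Zygmund inequality, $N_\infty=\infty$ with positive probability. Since $q(2\tau)\ge q(\tau)/2$, this event is unaffected by changing finitely many durations. It therefore has probability one by Kolmogorov's zero-one law.

Choose $\ell>0$ with $P(L>2\ell)>0$. For $\tau\ge1$ we have $\int_{\tau+L/2}^{\tau+L}h\ge\min(1,L\tau^{b-1})/C$. So, given the earlier cycles and $\tau_i\ge1$, the probability that $\xi_i>\ell$ is at least

$$C^{-1}\langle\min(1,L\tau_i^{b-1});L>2\ell\rangle\ge C^{-1}P(L>2\ell)\,q(\tau_i).$$

The last step holds because increasing functions of $L$ are positively correlated. By the conditional Borel-Cantelli lemma, $\xi_i>\ell$ infinitely often. Hence $A(t)\to\infty$, which completes the proof.

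For the tails of Sec. II, the condition $I<\infty$ becomes

$$\gamma_2<(1-b)\min(1,\gamma). \tag{3.2}$$

Unlike the localization found in [15,16], this one needs no spatial heterogeneity. For $\phi=1$, the stationary state is the exponential factor of (2.3) at $s=0$.

## IV. Spatial dispersal with heavy tails: the MSD

Let $M(t)=\langle x^2(t)\rangle/2D=\langle A(t)\rangle$. Equations (2.1) and (2.2) give, exactly,

$$M(t)=\int_0^t(t-\tau)\varphi_1^*(t-\tau)\,U(d\tau)+\int_0^t\langle g(\tau,L);L\le t-\tau\rangle\,U(d\tau), \tag{4.1}$$

$$g(\tau,\ell)=\int_\tau^{\tau+\ell}\Big[1-\frac{\Phi(y)}{\Phi(\tau+\ell)}\Big]dy\le\min\Big(\ell,\ \tfrac12\ell^2\sup_{s\ge\tau}h(s)\Big). \tag{4.2}$$

The first term of (4.1) is $\langle\zeta(t)\rangle$. Four regimes follow.

- **i) $\gamma<1$ with any memory, or $1<\gamma<1+\alpha$ with power-law memory.** With $B$ the beta function and the convention $y^\infty=0$,
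$$M\simeq\alpha uc_1\Big[B(\alpha,2-\gamma)+\frac{\gamma\,G_\beta}{1+\alpha-\gamma}\Big]t^{1+\alpha-\gamma},\qquad G_\beta=\int_0^1\frac{z^{\alpha-1}\,dz}{(1-z)^{1+\gamma}}\int_z^1(1-y^\beta)\,dy . \tag{4.3}$$

- **ii) $1+\alpha\le\gamma<2$ with power-law memory.** The MSD tends to a constant if $\gamma>1+\alpha$. If $\gamma=1+\alpha$ it is $O(\ln t)$, and it has exactly this order when $a<1$.

- **iii) $\gamma>1$ with $0<b<1$, or $\gamma=2$ with power-law memory.**
$$M\simeq K\int_1^th^{\gamma-1}dU \tag{4.4}$$
if the integral diverges, and $M$ is bounded otherwise. For $0<b<1$, set
$$\nu=\alpha-(1-b)(\gamma-1).$$
Then $M\simeq\alpha uKb^{\gamma-1}t^\nu/\nu$ for $\nu>0$, $M\simeq\alpha uKb^{\gamma-1}\ln t$ for $\nu=0$, and $M$ is bounded for $\nu<0$.

- **iv) $\gamma>1$ and $b\ge1$.**
$$M\simeq m\,ut^\alpha,\qquad m=\begin{cases}\langle L\rangle-\psi_1(1),&b=1,\\ \langle L\rangle,&b>1.\end{cases}$$

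*The current run.* Split the first integral of (4.1) into dyadic ranges of $t-\tau$ and use (2.5) and (2.6). Ages up to $y\ge1$ contribute at most

$$C\sum_{1\le2^n\le2y}2^{n(1+\alpha-\gamma)}. \tag{4.5}$$

So $\langle\zeta\rangle$ is $O(t^{1+\alpha-\gamma})$ for $\gamma<1+\alpha$ and $O(\ln t)$ for $\gamma=1+\alpha$. For $\gamma>1+\alpha$ we have $\mu=\infty$, and $\langle\zeta\rangle\to0$ by (2.5) and dominated convergence. For $\gamma=2$, splitting into unit intervals gives $\langle\zeta\rangle\le C\sum_n(n+1)\varphi_1^*(n)<\infty$. These bounds make $\langle\zeta\rangle$ negligible in iii) and iv) whenever $M$ diverges, and bounded otherwise.

*Case i).* Rescale $\tau$ and the run length $\ell$ by $t$. The measure $t^{\gamma-\alpha}U(t\,d\tau)P(L\in t\,d\ell)$ converges on $\{\tau\ge\epsilon,\ \ell\ge\delta,\ \tau+\ell\le1\}$ to

$$\alpha u\tau^{\alpha-1}\,\gamma c_1\ell^{-1-\gamma}\,d\tau\, d\ell .$$

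On the same set, $g(t\tau,t\ell)/t$ converges uniformly to $T\int_z^1(1-y^\beta)dy$, where $T=\tau+\ell$ and $z=\tau/T$. Integrating in the variables $T$ and $z$ gives the second term of (4.3).

The omitted regions are small. In units of $t^{1+\alpha-\gamma}$, they are bounded as follows.

- For $\gamma<1$, the bound $g\le\ell$ shows that they contribute $O(\epsilon^\alpha+\delta^{1-\gamma})$.
- For $\gamma>1$ and power-law memory, (4.2) gives $g\le\min(\ell,C\ell^2/\tau)$, and hence
$$\langle g(\tau,L)\rangle\le C(1+\tau)^{1-\gamma}. \tag{4.6}$$
They then contribute $O(\epsilon^{1+\alpha-\gamma}+\delta^{2-\gamma}/\epsilon)$.

Both bounds vanish on letting $\delta\to0$ and then $\epsilon\to0$. The same rescaling of $\langle\zeta\rangle$ gives the beta function, with ages below $\delta t$ controlled by (4.5).

*Case ii).* The second term of (4.1) increases with $t$. By (4.6) it is bounded for $\gamma>1+\alpha$ and $O(\ln t)$ for $\gamma=1+\alpha$. If $a<1$, then $g(\tau,\ell)\ge\tau/C$ for $\tau\le\ell\le2\tau$ and large $\tau$. Integrating over $\tau\le t/3$ gives the matching lower bound.

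*Case iii).* For a constant $h$, the function $g$ would be $g_0(h,\ell)=\ell-(1-e^{-h\ell})/h$. By (2.4),

$$\langle g_0(h,L)\rangle=\psi_1(0)-\psi_1(h)\simeq Kh^{\gamma-1}\qquad(h\to0).$$

For $L\le\epsilon\tau$ and large $\tau$, regular variation places $g(\tau,L)$ between the two values $g_0((1\pm\epsilon')h(\tau),L)$, where $\epsilon'\to0$ with $\epsilon$. Longer runs contribute $O(\tau^{1-\gamma})$ to $\langle g\rangle$ and $\langle g_0\rangle$ if $\gamma<2$, and at most $Ch(\tau)\langle L^2;L>\epsilon\tau\rangle$ if $\gamma=2$. Both are $o(h(\tau)^{\gamma-1})$ in the present case.

The second integrand of (4.1) is therefore at most $(1+o(1))Kh(\tau)^{\gamma-1}$, and it is asymptotic to this value for $\tau\le t/(1+\epsilon)$. The integral in (4.4) is regularly varying when it diverges, so letting $\epsilon\to0$ proves the claim.

*Case iv).* Here $h$ tends to $1$ or to $\infty$. The second integrand of (4.1) is bounded by $\langle L\rangle$, and it tends to $m$ as $\tau$ and $t-\tau$ grow. The result follows from (2.6).

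For exponential runs and no rests, cases iii) and iv) reduce to the five laws found in [6–8] and listed in [1].

The balance equations of [1] draw the relocation point from the ensemble-averaged past. This is correct in the Markovian case solved there. In general, however, a relocation at time $t$ carries information about the earlier durations. As an example, take $\phi=1$, no rests and $\gamma<1$. Then $G_1=B(\gamma,2-\gamma)/2$, and (4.3) gives

$$M\simeq\tfrac12(1-\gamma)(2+\gamma)\,t .$$

In the averaged equations, a linear law $M\simeq vt$ would have to satisfy $v=1-\gamma+\gamma v/2$, since the last relocation occurs on average at $\gamma t$. This gives the different value $v=2(1-\gamma)/(2-\gamma)$.

## V. Spatial dispersal with heavy tails: the propagator

The MSD may be dominated by rare trajectories, so we now describe the typical ones. We look for a scale $w(t)$ and a possibly random exponent $\Psi$ such that

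$$\big\langle e^{ikx(t)/\sqrt{w(t)}}\big\rangle=\big\langle e^{-\lambda A(t)/w(t)}\big\rangle\longrightarrow\langle e^{-\Psi}\rangle . \tag{5.1}$$

Let $Z(s)=s/\mu$ if $\alpha=1$. If $\alpha<1$, let $Z$ be the inverse of the stable subordinator with Laplace exponent $c\,\Gamma(1-\alpha)\lambda^\alpha$. Define

$$Q(h,\lambda)=K\,h\lambda\,\frac{h^{\gamma-1}-\lambda^{\gamma-1}}{h-\lambda},$$

extended by continuity to $h=\lambda$. The following seven cases exhaust the assumptions of Sec. II.

- **i) $\alpha<(1-b)\min(1,\gamma)$, or $a>1$ and $\alpha<\gamma$.** A stationary state is reached.

- **ii) $\gamma>1$ and $\alpha=1-b$, excluding $a>1$.** With $H(t)=\int_1^th\,dU$,
$$w=H(t)^{1/(\gamma-1)},\qquad\Psi=K\lambda^{\gamma-1}.$$
Here $H\simeq\mu^{-1}\ln\Phi(t)$ for power-law memory, and $H\simeq\alpha ub\ln t$ for $b>0$.

- **iii) $\gamma>1$ and $1-b<\alpha<(1-b)\gamma$.**
$$w=t^{(\alpha+b-1)/(\gamma-1)},\qquad\Psi=Kb\,\lambda^{\gamma-1}\int_0^1s^{b-1}dZ(s).$$

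- **iv) $\alpha=(1-b)\gamma$ with $b>0$.**
$$w=t^{1-b},\qquad\Psi=\int_0^1Q(bs^{b-1},\lambda)\,dZ(s).$$

- **v) $\gamma>1$ and $\alpha>(1-b)\gamma$.** For $b<1$,
$$w=t^{\nu},\qquad\Psi=Kb^{\gamma-1}\lambda\int_0^1s^{(b-1)(\gamma-1)}dZ(s).$$
For $b\ge1$, $w=t^\alpha$ and $\Psi=m\lambda Z(1)$.

- **vi) $\gamma<1$ and $(1-b)\gamma<\alpha<\gamma$.**
$$w=t^{\alpha/\gamma},\qquad\Psi=|K|\lambda^\gamma Z(1).$$

- **vii) $\alpha=\gamma<1$.** Here $w=t$ and $\Psi=\lambda Y$, where $Y\in[0,1]$ is the random variable (5.5) below. For uniform memory, with $p=c_1/c$ and $z>0$,
$$\Big\langle\frac1{1+zY}\Big\rangle=\big[1-p+p(1+z)^{\gamma-1}\big]\exp\Big[-p\int_0^z\frac{1+\gamma v-(1+v)^\gamma}{v^2}\,dv\Big]. \tag{5.2}$$

*Case i).* Under the first condition, the proof of case i) in Sec. III applies. It needs only $J<\infty$ and the upper bound on $h$, so it also covers $a\ge1$.

This leaves $a>1$ with $\alpha=1$. By (2.2), given the durations, the probabilities $P(\xi_i>0)$ sum to at most $1+\int_{T_1}^\infty h<\infty$. So only finitely many $\xi_i$ are nonzero. By the key renewal theorem [18], $\zeta(t)$ converges in law, to the same limit whatever the first cycles are. Hence $A(t)$ converges in law.

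*Reduction to independent terms in cases ii)–vi).* In these cases $\alpha<\gamma$ and $w\to\infty$. The age $\zeta$ is negligible. Indeed, for $\alpha=1$ it converges in law. For $\alpha<1$ we have $\langle L^\alpha\rangle<\infty$, so the probability of running tends to zero as in Sec. III.

Put $\sigma_i=\mu i$ if $\alpha=1$, and $\sigma_i=R_1+\dots+R_i$ if $\alpha<1$. We claim that $\tau_i/\sigma_i\to1$ and $T_i/\sigma_i\to1$ almost surely. For $\alpha=1$ this is the law of large numbers. For $\alpha<1$, choose $\eta$ with $\alpha<\eta<\min(1,\gamma)$. The Marcinkiewicz-Zygmund law gives $L_1+\dots+L_i=o(i^{1/\eta})$. On the other hand,

$$P(\sigma_i<i^{1/\eta})\le P(R<i^{1/\eta})^i\le\exp(-i^{1-\alpha/\eta}/C)$$

is summable, so $\sigma_i\ge i^{1/\eta}$ eventually. This proves the claim.

The variables $E_i=\int_{S_i}^{T_i}h=\ln[\Phi(T_i)/\Phi(S_i)]$ are independent unit exponentials, independent of all durations. By the claim and regular variation, $h/h(\sigma_i)\to1$ uniformly on $[\tau_i,T_i]$. For fixed $\epsilon>0$ and all large $i$, we thus have

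$$\xi_i^-\le\xi_i\le\xi_i^+,\qquad\xi_i^\pm=\Big(L_i-\frac{E_i}{(1\pm\epsilon)h(\sigma_i)}\Big)_+ .$$

Up to a finite random error that does not depend on $t$, the quantity $A(t)-\zeta(t)$ therefore lies between the two sums

$$A^\pm=\sum_{1\le\sigma_i\le(1\pm\epsilon)t}\xi_i^\pm .$$

Given the $\sigma_i$, the terms of each sum are independent.

A direct integration gives

$$\kappa(h,\lambda)\equiv1-\big\langle e^{-\lambda(L-E/h)_+}\big\rangle=h\lambda\,\frac{\psi_1(\lambda)-\psi_1(h)}{h-\lambda}\le\lambda\psi_1(\lambda). \tag{5.3}$$

The conditional average of $e^{-\lambda A^\pm/w}$ is a product of factors $1-\kappa$, and these tend to one uniformly. It therefore suffices to show that

$$\Sigma_t=\sum_{1\le\sigma_i\le t}\kappa\big(h(\sigma_i),\lambda/w\big)\longrightarrow\Psi\quad\text{in law}. \tag{5.4}$$

The computations below are unchanged when the factors $1\pm\epsilon$ are inserted, and the resulting limits tend to $\Psi$ as $\epsilon\to0$. This squeezes (5.1).

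For $b<1$ we may replace $\kappa$ by $Q$ in (5.4). Indeed, (2.4) and (5.3) show that $\kappa/Q\to1$ as $h$ and $\lambda$ tend to zero in any ratio, and any fixed number of terms contributes $o(1)$. The definition of $Q$ gives

$$Q\le K\min(h\lambda^{\gamma-1},\lambda h^{\gamma-1})\quad(\gamma>1),\qquad Q\le|K|\min(h,\lambda)^\gamma\quad(\gamma<1).$$

These bounds are asymptotic equalities as $h/\lambda$ tends to $0$ or $\infty$.

*Cases iii)–vi).* The process $Z_t(s)=t^{-\alpha}\#\{i:\sigma_i\le ts\}$ converges in law to $Z$, locally uniformly [20]. The mean count $V(t)=\sum_iP(\sigma_i\le t)$ satisfies $V\simeq ut^\alpha$. For $b<1$, the terms of (5.4) with $\sigma_i>\delta t$ sum to

$$\int_\delta^1t^\alpha\,Q\big(h(ts),\lambda/w\big)\,dZ_t(s).$$

The product $wh(t)$ tends to $0$ in iii), to $b$ in iv), and to $\infty$ in v) and vi). Since $Q$ is homogeneous of degree $\gamma$, the integrand converges uniformly on $[\delta,1]$ to the one stated for $\Psi$.

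By the bounds on $Q$, the terms with $\sigma_i\le\delta t$ have a mean that is, for large $t$,

- $O(\delta^{\alpha+b-1})$ in iii),
- $O(\delta^\nu)$ in v), and in iv) with $\gamma>1$,
- $O(\delta^\alpha)$ in vi), and in iv) with $\gamma<1$.

All three exponents are positive, so letting $\delta\to0$ proves (5.4).

For $b\ge1$ we use (5.3) directly. As $\sigma\to\infty$ and $\lambda\to0$, it gives $\kappa(h(\sigma),\lambda)\simeq m\lambda$ for $\gamma>1$, and $\kappa(h(\sigma),\lambda)\simeq|K|\lambda^\gamma$ for $\gamma<1$. The inequality in (5.3) bounds the mean of the early terms by $O(\delta^\alpha)$, and the same argument applies.

*Case ii).* Fix $n>1/(1-b)$. For $\sigma_i\ge w^n$ we have $wh(\sigma_i)\to0$ uniformly, so $Q\simeq K\lambda^{\gamma-1}h(\sigma_i)/H(t)$. The remaining terms have mean $O(H(w^n)/H(t))$, which vanishes because $w$ grows at most as a power of $\ln t$. We must therefore show that

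$$\frac1{H(t)}\sum_{1\le\sigma_i\le t}h(\sigma_i)\to1\quad\text{in probability}.$$

For $\alpha=1$ the sum is deterministic and this is immediate. For $\alpha<1$ we have $h(\sigma)\simeq b\sigma^{-\alpha}$. Put $W=\sum_{1\le\sigma_i\le t}\sigma_i^{-\alpha}$, so that $\langle W\rangle\simeq\alpha u\ln t$. Given $\sigma_i=\sigma$, the terms of $W$ with index $j\ge i$ have mean at most

$$\sigma^{-\alpha}[1+V(\sigma)]+\int_\sigma^ty^{-\alpha}V(dy)\le C_\epsilon+(1+\epsilon)\,\alpha u\ln(t/\sigma).$$

Integrating against $2\sigma^{-\alpha}V(d\sigma)$ gives $\langle W^2\rangle\le(1+\epsilon+o(1))(\alpha u\ln t)^2$. The relative variance of $W$ thus vanishes, as required.

*Case vii).* Rescale durations by $t$ and cycle numbers by $t^\gamma$. The cumulative run and rest times then converge, jointly with their jumps, to independent $\gamma$-stable subordinators [21]. The second one is zero if $\gamma_2>\gamma$. Their sum is a stable subordinator in which each jump is a run with probability $p$.

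Write $(y_-,y_+)$ for the interval covered by a jump. Let $\zeta_1=1-y_-$ if the jump that covers the level 1 is a run, and $\zeta_1=0$ otherwise. With an independent unit exponential $E$ for each jump, set

$$Y=\zeta_1+\sum_{\text{runs with }y_+\le1}\big(y_+e^{-E/\beta}-y_-\big)_+, \tag{5.5}$$

where $e^{-E/\beta}$ is $0$ for $\beta=0$ and $1$ for $\beta=\infty$.

The level 1 lies almost surely inside a jump. The finitely many runs longer than $\delta t$ that start before $t$ therefore converge together with their endpoints. For these runs $S_i/T_i$ converges in law to $e^{-E/\beta}$, because $\Phi(yT)/\Phi(T)\to y^\beta$ for $0<y<1$. Shorter runs contribute to $A(t)$ a mean of at most $U(t)\langle L;L\le\delta t\rangle=O(\delta^{1-\gamma}t)$. Letting $\delta\to0$ gives $A(t)/t\to Y$ in law.

To obtain (5.2), set $\lambda=zs$ in (2.3) and let $s\to0$. By dominated convergence,

$$s\hat\rho=\int_0^\infty e^{-y}\langle e^{-zsA(y/s)}\rangle\,dy\longrightarrow\langle(1+zY)^{-1}\rangle .$$

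On the right-hand side of (2.3), $s$ times the first factor tends to $1-p+p(1+z)^{\gamma-1}$. In the exponent, put $v=\lambda/r$. At fixed $v$ the integrand is asymptotic to

$$\frac pr\Big[\gamma-\frac{(1+v)^\gamma-1}{v}\Big].$$

It is also bounded by $C\lambda/r^2$ for all $r>0$, since $0\le\Delta\le\lambda\hat\varphi_1''(r)/2$. Dominated convergence gives (5.2) and completes the derivation. As a check, the first order in $z$ gives $\langle Y\rangle=p(1-\gamma)(2+\gamma)/2$, in agreement with (4.3).

For uniform memory, the results of Secs. IV and V are summarized below. Only the first row belongs to the previously known regimes.

| Runs and rests | MSD | Squared width $w$ | Limiting shape |
|---|---|---|---|
| $\gamma=2$, $\langle R\rangle<\infty$ | $\ln t$ | $\ln t$ | Gaussian |
| $1<\gamma<2$, $\langle R\rangle<\infty$ | $t^{2-\gamma}$ | $(\ln t)^{1/(\gamma-1)}$ | Lévy, index $2(\gamma-1)$ |
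| $\gamma<1$, $\gamma\le\gamma_2$ | $t$ | $t$ | Gaussian mixture (5.2) |
| $\gamma_2<1$, $\gamma_2<\gamma<1+\gamma_2$ | $t^{1+\gamma_2-\gamma}$ | const. | stationary |
| $\gamma_2<1$, $\gamma>1+\gamma_2$ | bounded | const. | stationary |

The second and fourth rows show that a power-law MSD can hide an ultraslow or even a stationary propagator. The Lévy law in the second row differs in origin from that of [13], since here the motion between relocations is Brownian.

The memory function can itself change the shape. For $1<\gamma<2$ and rests of finite mean, cases iii)–v) give a transition at

$$b_c=1-1/\gamma .$$

The propagator is Lévy below $b_c$ and Gaussian above it.

Finally, we can identify the exact moment condition behind the Gaussian law of [6,8–10]. Let $\mu<\infty$, $b<1$ and $\Phi(\infty)=\infty$. If $\langle L^2\rangle<\infty$, cases ii)–v) all give

$$\frac{A(t)}{\ln\Phi(t)}\to\frac{\langle L^2\rangle}{2\mu}\quad\text{in probability}.$$

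If $\langle L^2\rangle=\infty$, the lower bound $A^-$ still holds, since it uses only the law of large numbers. Replacing $L_i$ there by $\min(L_i,n)$ and letting $n\to\infty$ shows that $A(t)/\ln\Phi(t)\to\infty$. So $x(t)/\sqrt{\ln\Phi(t)}$ has a Gaussian limit if and only if the runs have a finite second moment. For Brownian runs, this replaces the eight or more moments assumed in [9,10] by the optimal two.

## VI. Future perspectives

Once relocations are not Markovian, the memory function alone no longer determines the transport regime. The tails of the runs and rests decide whether the walker spreads, and whether its MSD reflects typical trajectories. Since the statements of Secs. III and V concern $A(t)$, they carry over to higher dimensions and to Lévy flights on replacing $Dk^2$ by the corresponding characteristic exponent.

Some questions remain. The marginal tails $\varphi_1^*\sim t^{-1}$, $\varphi_1^*\sim t^{-2}$ and $\varphi_2^*\sim t^{-1}$ are covered by Eqs. (2.3), (3.1) and (4.1), but we have not worked out their logarithmic corrections. For power-law memory on the line $\gamma=1+\alpha<2$, we have given only the order of the MSD, and only an upper bound if $a\ge1$. We have not extended the second-order fluctuation results of [9,10], which matter when there is a drift. Equation (2.1) also describes only one time, so aging, time averages and first-passage properties will need further ideas. These quantities would be the natural ones to compare with animal tracking data.
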